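# Short proofs of the Cabezas–Petite normalizer theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabezas and Petite computed the normalizers of a family of substitutive $\mathbb Z^d$-subshifts and of the constant-base $\mathbb Z^2$-odometers. We give short, self-contained proofs of both theorems. The subshift theorem follows from one identity for sliding block codes and an elementary lemma on periods. The odometer theorem follows from one identity for the commutator of two $2\times2$ matrices.

## 1. Statements and background

Let $L$ be an *expansion*, that is, a $d\times d$ integer matrix whose eigenvalues all have modulus greater than $1$. Put
$$q=|\det L|,\qquad \Lambda_n=L^n\mathbb Z^d,\qquad Q=\mathbb Z^d/L\mathbb Z^d .$$
The lattice $\Lambda_n$ has index $q^n$, and $\bigcap_n\Lambda_n=\{0\}$ because $L^{-n}\to0$. We identify $\Lambda_n/\Lambda_{n+1}$ with $Q$ by means of $L^{-n}$. The *odometer* is the compact group $G=\varprojlim\mathbb Z^d/\Lambda_n$, on which the dense subgroup $\mathbb Z^d$ acts by translation.

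Let $S$ be an aperiodic (that is, free) $\mathbb Z^d$-action on a compact metric space $Y$, and let $M\in GL_d(\mathbb Z)$. An *$M$-endomorphism* is a continuous surjection $\phi:Y\to Y$ with $\phi S^u=S^{Mu}\phi$ for all $u\in\mathbb Z^d$. The invertible ones, as $M$ varies, form the *normalizer* of the action. We write $\vec N(Y)$ for the set of $M$ that admit an $M$-endomorphism. The system is *coalescent* if every $I$-endomorphism is invertible.

Let $N_L$ be the set of $M\in GL_d(\mathbb Z)$ such that, for all sufficiently large $n$ and $m$,
$$L^{-n}ML^n\in GL_d(\mathbb Z),\qquad L^{-n}ML^n\equiv L^{-m}ML^m \pmod{L\mathbb Z^d}.$$
The first condition says that $M\Lambda_n=\Lambda_n$ for large $n$. The second then says that the automorphism induced by $M$ on $\Lambda_n/\Lambda_{n+1}=Q$ is eventually independent of $n$. Call this automorphism $\alpha_M$. In this form it is clear that $N_L$ is a group and that $M\mapsto\alpha_M$ is a homomorphism.

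**Theorem A** ([CP, Theorem 4.1]). *For every $d\ge1$ and every expansion $L$ with $|\det L|\ge3$, there is an aperiodic minimal substitutive $\mathbb Z^d$-subshift $X$ with expansion matrix $L$ such that:*

1. *$X$ is coalescent;*
2. *$X$ is an almost 1-to-1 extension of $G$;*
3. *the automorphisms of $X$ are the shifts;*
4. *$\vec N(X)=N_L$;*
5. *the normalizer of $X$ is $\mathbb Z^d\rtimes N_L$.*

Here *substitutive* means that $X$ is the orbit closure of a fixed point of a primitive constant-shape substitution. In [CP] the subshift is instead defined by the language of the substitution, under a standing Følner assumption. Section 4 shows that our $X$ is exactly their subshift whenever that assumption holds.

**Theorem B** ([CP, Theorem 3.3], with its cases made explicit). *Let $d=2$, let $L$ be any expansion, and put $\delta=\det L$ and $t=\operatorname{tr}L$. If every prime divisor of $\delta$ divides $t$, then $\vec N(G)=GL_2(\mathbb Z)$. Otherwise:*

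*(a) If $L$ has no integer eigenvalue, then $\vec N(G)$ is the centralizer of $L$ in $GL_2(\mathbb Z)$. It is finite if the eigenvalues are not real.*

*(b) If $L$ has integer eigenvalues, label them $\lambda,\mu$ so that some prime divides $\lambda$ but not $\mu$.*

- *If every prime divisor of $\mu$ divides $\lambda$, then $\vec N(G)$ is the stabilizer of the $\mu$-eigenline. It is virtually $\mathbb Z$, with cyclic commutator subgroup and finite abelianization.*
- *If not, then $\vec N(G)\cong(\mathbb Z/2)^2$ when $(2L-tI)/(\lambda-\mu)$ is an integer matrix, and $\vec N(G)\cong\mathbb Z/2$ otherwise.*

### Previous work

Both theorems are due to Cabezas and Petite. For scalar $L$, Theorem A gave the first minimal zero-entropy subshifts with $\vec N(X)=GL_d(\mathbb Z)$, $d\ge2$. Non-minimal examples of positive entropy were known [BBHLN].

The proof of Theorem A in [CP] establishes recognizability by induction and passes to the maximal equicontinuous factor using [BRY]. It then uses the group structure of $\vec N(G)$, a covering result for digit sets from [C], and a contradiction argument about the least $m$ for which $L^{-n}M^{-1}L^m$ is integral. I know of no other proof of Theorem A. Gómez and Petite [GP] construct related examples over residually finite groups, using semicocycles and the maximal equicontinuous factor.

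The proof of Theorem B in [CP] is a case analysis of congruences between the entries of $L^n$. Sabitova [S] recovered the result and extended it to higher dimensions. Her argument uses the structure of the $p$-adic completions of an associated subgroup of $\mathbb Q^d$, and prime ideals in a splitting field.

### What is new

The contribution is the two proofs, which use no result from the papers above.

- For Theorem A, identity (3) and Lemma 2 give $M\Lambda_n=\Lambda_n$ directly. The same identity gives the congruence condition in $N_L$ and determines the endomorphism. None of the machinery just listed is needed, nor is the Følner assumption.
- For Theorem B, Lemma 4 reduces everything to the decay of the single sequence $(ML-LM)L^m$. This avoids both the entrywise computations and the algebraic number theory.

The substitution and the digit function $\tau$ below come from [CP]. Describing a Toeplitz system by a function on its odometer is the classical semicocycle method; see [DD]. Locating endomorphisms through asymptotic pairs is also a known idea; see [DDMP].

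## 2. Proof of Theorem A

### 2.1. The subshift

Let $G_n$ be the kernel of $G\to\mathbb Z^d/\Lambda_n$. These clopen subgroups form a neighbourhood basis at $0$, and $G_n/G_{n+1}=\Lambda_n/\Lambda_{n+1}=Q$. Our alphabet is $A=Q\setminus\{0\}$, which has $q-1\ge2$ letters.

For $g\in G_n\setminus G_{n+1}$, let $\tau(g)\in A$ be the class of $g$ in $G_n/G_{n+1}$. Thus $\tau(g)$ is the lowest nonzero digit of $g\neq0$. It takes every value in $A$ on each $\Lambda_n\setminus\Lambda_{n+1}$, and
$$\tau(g+h)=\tau(g)\qquad(g\notin G_n,\ h\in G_n).\tag{1}$$
In particular, $\tau$ is locally constant on $G\setminus\{0\}$.

Let $\mathbb Z^d$ act on $A^{\mathbb Z^d}$ by $(S^wx)_u=x_{u+w}$. Say that $x\in A^{\mathbb Z^d}$ *lies over* $g\in G$ if
$$x_u=\tau(g+u)\quad\text{for all }u\in\mathbb Z^d\text{ with }g+u\ne0.$$
Let $X$ be the set of configurations that lie over some point of $G$.

Exactly one configuration lies over each $g\notin\mathbb Z^d$. Over $s\in\mathbb Z^d$ lie the configurations $S^sx^a$, $a\in A$, where
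$$x^a_0=a,\qquad x^a_u=\tau(u)\quad(u\ne0).$$
By (1), for every $a\in A$ and $w\in\Lambda_n\setminus\{0\}$,
$$S^wx^a\ \text{ and }\ x^{\tau(w)}\ \text{ agree outside }\ \Lambda_n\setminus\{0\}.\tag{2}$$

**Lemma 1.** *If $x$ and $x'$ lie over $g$ and $g'$ and differ at only finitely many sites, then $g=g'$.*

*Proof.* Suppose $c=g'-g\ne0$. Choose $n$ with $c\notin G_n$ and a letter $a\ne\tau(c)$. The sites $u$ with $g+u\in G_n\setminus G_{n+1}$ and $\tau(g+u)=a$ form a coset of $\Lambda_{n+1}$. At each of these infinitely many sites, $x_u=a$, whereas $x'_u=\tau(c+g+u)=\tau(c)$ by (1). ∎

**The factor map.** By Lemma 1, each $x\in X$ lies over a unique point $\pi(x)$. Clearly $\pi(S^ux)=\pi(x)+u$. The graph of $\pi$ is closed in $A^{\mathbb Z^d}\times G$, since each condition "$g+u=0$ or $x_u=\tau(g+u)$" is closed. Hence $X$ is a subshift and $\pi$ is continuous.

The fibres over the dense $G_\delta$ set $G\setminus\mathbb Z^d$ are singletons, which proves item 2. The action on $G$ is free, so $X$ is aperiodic.

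**Minimality.** Let $Y\subseteq X$ be nonempty, closed and invariant. Then $\pi(Y)=G$, so $Y$ contains every singleton fibre and some $x^a$. Letting $n\to\infty$ in (2), with $\tau(w)=b$ fixed, shows that $Y$ contains every $x^b$. Hence $Y=X$.

**The substitution.** Choose a set $F\ni0$ of representatives for $Q$. Define $\sigma:A\to A^F$ by $\sigma(a)_0=a$ and $\sigma(a)_f=\tau(f)$ for $f\ne0$. It acts on configurations by $\sigma(x)_{Lu+f}=\sigma(x_u)_f$. Each $\sigma(a)$ contains every letter, so $\sigma$ is primitive.

We have $\tau(Lu)=\tau(u)$ for $u\ne0$, and $\tau(Lu+f)=\tau(f)$ for $f\in F\setminus\{0\}$. Thus $\sigma(x^a)=x^a$. By minimality, $X$ is the orbit closure of this fixed point.

### 2.2. Rigidity

The function $\tau$ determines the lattices $\Lambda_m$, in the following sense.

**Lemma 2.** *Let $H\ne\{0\}$ be a subgroup of $\mathbb Z^d$. If $\tau$ is constant on every coset of $H$ other than $H$ itself, then $H=\Lambda_m$ for some $m$.*

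*Proof.* Take the largest $m$ with $H\subseteq\Lambda_m$, and pick $w\in H\setminus\Lambda_{m+1}$. If $u\in\Lambda_m$ lies in neither $\Lambda_{m+1}$ nor $-w+\Lambda_{m+1}$, then
$$\tau(u+w)=\tau(u)+\tau(w)\ne\tau(u),$$
so $u\in H$. Thus $H$ contains the other $q-2\ge1$ cosets of $\Lambda_{m+1}$ in $\Lambda_m$. Taking differences within one of them gives $\Lambda_{m+1}\subseteq H$. Then $-w+\Lambda_{m+1}\subseteq H$ as well. ∎

**Proposition 3.** *If $\phi$ is an $M$-endomorphism of $X$, then $M\in N_L$, and there is $s\in\mathbb Z^d$ with $\phi(x^a)=S^sx^{\alpha_M(a)}$ for all $a\in A$.*

*Proof.* Put $y^a=\phi(x^a)$. By uniform continuity, there is a finite set $B\ni0$ such that $\phi(x)_0$ depends only on $x|_B$. Then $\phi(x)_{Mu}=\phi(S^ux)_0$ depends only on $x|_{u+B}$.

Let $n$ be any integer so large that no two points of $B$ are congruent modulo $\Lambda_n$. Call $u$ *good* if $u+B$ is disjoint from $\Lambda_n\setminus\{0\}$. The origin is good. Moreover, every coset of $\Lambda_n$ contains a good point: the set $u+B$ contains at most one point $z$ of $\Lambda_n$, and if it does, then $u-z$ is good.

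Apply $\phi$ to the two configurations in (2) and read the site $Mu$. This gives
$$\boxed{\,y^a_{Mu+Mw}=y^{\tau(w)}_{Mu}\,}\qquad(a\in A,\ u\text{ good},\ w\in\Lambda_n\setminus\{0\}).\tag{3}$$
We use this identity three times.

*Locating the $y^a$.* The $y^a$ agree outside the finite set $-MB$, so by Lemma 1 they lie in one fibre of $\pi$. They are not all equal, since otherwise (3) would make them $M\Lambda_n$-periodic. Their fibre therefore lies over some $s\in\mathbb Z^d$. Replace $\phi$ by $S^{-s}\phi$, and choose $B$ for this new map. Now $y^a=x^{\alpha(a)}$ for some map $\alpha:A\to A$, and (3) holds for all large $n$.

*The lattice condition.* For good $u\notin\Lambda_n$, identity (3) reads
$$\tau(Mu+Mw)=\tau(Mu).$$
So $\tau$ is constant on every nonzero coset of $M\Lambda_n$. Lemma 2 gives $M\Lambda_n=\Lambda_m$ for some $m$. Comparing indices gives $m=n$.

*The congruence condition.* For $u=0$, identity (3) reads
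$$\tau(Mw)=\alpha(\tau(w)).$$
So for all large $n$, the automorphism induced by $M$ on $\Lambda_n/\Lambda_{n+1}=Q$ agrees with $\alpha$ on $A$. Hence $M\in N_L$ and $\alpha=\alpha_M|_A$. ∎

### 2.3. The normalizer

Let $M\in N_L$, and suppose its defining conditions hold from index $k$ on. Then $M$ extends to a continuous automorphism of $G$, and $\tau(Mg)=\alpha_M(\tau(g))$ for $g\in G_k\setminus\{0\}$.

Define $\phi_M:X\to X$ as follows. Put $\phi_M(S^sx^a)=S^{Ms}x^{\alpha_M(a)}$. If $\pi(x)\notin\mathbb Z^d$, let $\phi_M(x)$ be the unique configuration over $M\pi(x)$. By construction,
$$\phi_MS^u=S^{Mu}\phi_M,\qquad \phi_M\phi_{M'}=\phi_{MM'},\qquad \phi_I=\mathrm{id}.$$
The coordinate at the origin is
$$\phi_M(x)_0=\begin{cases}\alpha_M(x_0)&\text{if }\pi(x)\in G_k,\\ \tau(M\pi(x))&\text{if }\pi(x)\notin G_k.\end{cases}$$
This is continuous in $x$, and by equivariance so is every other coordinate. Thus $\phi_M$ is a homeomorphism, with inverse $\phi_{M^{-1}}$.

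By Proposition 3, every $M$-endomorphism agrees with some $S^s\phi_M$ at $x^a$. It then agrees with it on the dense orbit of $x^a$, hence everywhere. So
$$(s,M)\longmapsto S^s\phi_M$$
is a homomorphism from $\mathbb Z^d\rtimes N_L$ onto the semigroup of all $M$-endomorphisms, $M\in GL_d(\mathbb Z)$. It is injective, because $S^s\phi_M$ induces $g\mapsto Mg+s$ on $G$.

This proves items 4 and 5. The case $M=I$ proves items 1 and 3, and Theorem A follows. ∎

**Remark.** If $L=rI$ with $r^d\ge3$ and $r>0$, then $N_L=GL_d(\mathbb Z)$. By (1), the pattern of $x$ on a fixed cube of side $r^n$ is determined by $\pi(x)\bmod G_n$ and one letter. There are at most $(q-1)r^{nd}$ such patterns, so $X$ has zero entropy.

## 3. Proof of Theorem B

An $M$-endomorphism $\phi$ of $G$ satisfies $\phi(u)=Mu+\phi(0)$ for $u\in\mathbb Z^2$. Continuity at $0$ gives
$$\text{for every }n\text{ there is }m\text{ with }M\Lambda_m\subseteq\Lambda_n.\tag{4}$$
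Conversely, under (4), $M$ extends to a continuous group endomorphism of $G$. Its image is compact and contains $\mathbb Z^2$, so it is onto. Thus, as observed in [CP], a matrix $M\in GL_2(\mathbb Z)$ belongs to $\vec N(G)$ exactly when (4) holds.

For a prime $p$, say that a sequence of rational matrices or vectors *tends to $0$ at $p$* if the exponent of $p$ in each entry tends to $+\infty$. Multiplication by a fixed rational matrix preserves this property.

**Lemma 4.** *Put $C=ML-LM$. Then (4) holds if and only if $CL^m\to0$ at every prime dividing $\delta$.*

*Proof.* The second condition says that for every $n$ there is $m$ with $C\Lambda_m\subseteq\delta^n\mathbb Z^2$.

Put $\bar L=tI-L$. The Cayley–Hamilton identity $L^2=tL-\delta I$ gives $L\bar L=\bar LL=\delta I$. It also gives $CL+LC=ML^2-L^2M=tC$, that is,
$$CL=\bar LC.$$
If $M\Lambda_m\subseteq\Lambda_n$, then $C\Lambda_m\subseteq\Lambda_n$, and therefore
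$$C\Lambda_{m+n}=\bar L^nC\Lambda_m\subseteq\bar L^n\Lambda_n=\delta^n\mathbb Z^2.$$

Conversely, suppose $C\Lambda_m\subseteq\delta^n\mathbb Z^2$. Since $\delta^n\mathbb Z^2\subseteq\Lambda_n$, applying the identity
$$ML^n=L^nM+\sum_{i=0}^{n-1}L^iCL^{n-1-i}$$
to $\Lambda_m$ gives $M\Lambda_{m+n}\subseteq\Lambda_n$. ∎

For a prime $p\mid\delta$ we have $L^2\equiv tL\pmod p$. If also $p\mid t$, then $L^m\to0$ at $p$, and the condition at $p$ holds for every $M$. So only the set
$$P=\{p\text{ prime}:\ p\mid\delta,\ p\nmid t\}$$
matters. If $P$ is empty, then $\vec N(G)=GL_2(\mathbb Z)$. Assume from now on that $P$ is nonempty.

**(a) No integer eigenvalue.** Then $L$ has no rational eigenvalue. Let $M\in\vec N(G)$ and $p\in P$, and suppose that $C$ has a nonzero row $c$. The matrix $R$ with rows $c$ and $cL$ is invertible over $\mathbb Q$, and $RL^m\to0$ at $p$. Hence $L^m\to0$ at $p$. This is impossible, because $\operatorname{tr}L^m\equiv t^m\not\equiv0\pmod p$.

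So $C=0$. Conversely, $C=0$ satisfies the condition of Lemma 4. Hence $\vec N(G)$ is the centralizer of $L$.

If the eigenvalues are not real, the real matrices commuting with $L$ form the field $\mathbb R[L]\cong\mathbb C$, on which $\det$ is the squared modulus. The centralizer in $GL_2(\mathbb Z)$ is then a bounded set of integer matrices, so it is finite.

**(b) Integer eigenvalues.** Here $P$ consists of the primes dividing exactly one of $\lambda$ and $\mu$. In particular $\lambda\ne\mu$. Let $e_\lambda,e_\mu$ be primitive integer eigenvectors; they form a basis of $\mathbb Q^2$. We have
$$CL^me_\lambda=\lambda^mCe_\lambda,\qquad CL^me_\mu=\mu^mCe_\mu.$$
So at a prime dividing $\lambda$ but not $\mu$, the condition is $Ce_\mu=0$. Since $Ce_\mu=(\mu I-L)Me_\mu$, this means $Me_\mu=\pm e_\mu$. Symmetrically, at a prime dividing $\mu$ but not $\lambda$, the condition is $Me_\lambda=\pm e_\lambda$.

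If only the first kind of prime occurs, complete $e_\mu$ to a basis of $\mathbb Z^2$. In this basis,
$$\vec N(G)=\left\{\begin{pmatrix}\varepsilon&b\\0&\varepsilon'\end{pmatrix}:\ \varepsilon,\varepsilon'=\pm1,\ b\in\mathbb Z\right\}.$$
The matrix $U=\begin{pmatrix}1&1\\0&1\end{pmatrix}$ generates a subgroup of index $4$. The commutator subgroup is $\langle U^2\rangle$, which has index $8$.

If both kinds occur, $M$ must act by a sign on each eigenline. The four candidates are $\pm I$ and $\pm(2L-tI)/(\lambda-\mu)$. They form a group $(\mathbb Z/2)^2$, and $\vec N(G)$ consists of those that are integral. This proves Theorem B. ∎

## 4. The Følner convention

This section compares the two meanings of "substitutive". It is not used in the proofs above.

Put $F_n=F+LF+\dots+L^{n-1}F$. In [CP], the subshift $X_\sigma$ consists of the configurations all of whose finite patterns occur in some $\sigma^n(a)$. It is assumed throughout that $(F_n)$ is Følner, meaning $|F_n\triangle(F_n+u)|=o(|F_n|)$ for every $u$.

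**Under this assumption, $X_\sigma=X$.** Since $\sigma^n(a)=x^a|_{F_n}$, the closed invariant set $X_\sigma$ is contained in $X$. By the Følner property, every finite set $B$ has a translate $u_B+B$ inside some $F_n$. As $B$ increases to $\mathbb Z^d$, any limit point of $S^{u_B}x^a$ lies in $X_\sigma$. So $X_\sigma$ is nonempty, and it equals $X$ by minimality.

Our proof therefore gives Theorem A with the definition of [CP] for every $L$ to which that definition applies. To cover literally all $L$ with $|\det L|\ge3$, a broader definition such as ours is necessary, as the next example shows. It is modelled on Potiopa's example of determinant $2$; see [LW].

**An expansion of determinant $3$ with no Følner digit set.** Let $\psi(y)=y^3+2y^2+2y+3$. On the closed unit disc, $(1-y)\psi(y)=3-y-y^3-y^4$ vanishes only at $y=1$, and $\psi(1)=8$. So all roots of $\chi(z)=\psi(z^4)$ have modulus greater than $1$.

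Let $\mathfrak m=(2,z-1)\subset\mathbb Z[z]$. Both $8$ and $z^4-1=(z-1)(z+1)(z^2+1)$ lie in $\mathfrak m^3$, so $\chi\in\mathfrak m^3$. The group $V=\mathfrak m^2/(\chi)$ has finite index in $\mathbb Z[z]/(\chi)$, so $V\cong\mathbb Z^{12}$. Multiplication by $z$ on $V$ is an expansion $L$ of determinant $3$.

Now $L$ acts trivially on the quotient $\mathfrak m^2/\mathfrak m^3\cong(\mathbb Z/2)^3$ of $V$. A digit set $F\ni0$ has only two nonzero elements, so all the $F_n$ lie in one proper subgroup of $V$. For $u$ outside that subgroup, $F_n\cap(F_n+u)=\emptyset$ for every $n$. Hence $(F_n)$ is not Følner. Moreover, no $F_n$ contains a translate of $\{0,u\}$, so the language definition gives the empty subshift for every constant-shape substitution with this expansion.
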